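\documentclass{amsart}
\usepackage{times,array,amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{Remark}[lemma]{Remark}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\HH{\mathbb H}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\Im{\operatorname{Im}}
\def\Lie{\operatorname{Lie}}

\begin{document}

\title[Hypergeometric values and integral modular forms]
{Special values of hypergeometric functions and integral modular
forms on a Shimura curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11F12; secondary 11G15, 11G18, 33C05}

\begin{abstract}
Let $X$ be the quotient of the Shimura curve of discriminant $6$ by
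its Atkin--Lehner involutions. Yang evaluated certain ${}_2F_1$ and
${}_3F_2$ series at $21$ rational singular moduli of $X$, using
Borcherds forms, Schofer's formula, and a machine computation. We
deduce all of his evaluations from four closed formulas in the
numerator and denominator of the singular modulus. The formulas
follow from the Chowla--Selberg formula, because the primitive
integral modular forms of weights $4$ and $6$ have no common zero in
any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_0^6(1)$ be the Shimura curve of discriminant $6$ and level
$1$, and let $X=X_0^6(1)/W_6$ be its quotient by the Atkin--Lehner
group. The curve $X$ has genus $0$. Its elliptic points have orders
$4$, $2$, $6$ and are CM-points of discriminants $-4$, $-24$, $-3$.
We write $s$ for the Hauptmodul that sends them to $0$, $1$,
$\infty$. Since $X$ has no cusps, modular forms on it cannot be
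normalized or evaluated through Fourier expansions, and two
substitutes have been used.

The first is to expand modular forms in $s$ or $1/s$, as in
\cite{Yang-Schwarzian}. This leads to the functions
\begin{align*}
 F_4(u)&={}_2F_1\left(\tfrac1{24},\tfrac5{24};\tfrac34;u\right), &
 G_4(u)&={}_3F_2\left(\tfrac13,\tfrac12,\tfrac23;
          \tfrac34,\tfrac54;u\right),\\
 F_6(u)&={}_2F_1\left(\tfrac1{24},\tfrac7{24};\tfrac56;u\right), &
 G_6(u)&={}_3F_2\left(\tfrac14,\tfrac12,\tfrac34;
          \tfrac56,\tfrac76;u\right),
\end{align*}
where the subscript is the order of the elliptic point at which one
expands. The second is to write modular forms as Borcherds forms,
whose CM-values are given by Schofer's formula. Yang \cite{Yang}
combined the two and expressed special values of these four functions
through the numbers
$$
  \omega_d=\frac1{\sqrt{|d|}}\prod_{k=1}^{|d|-1}
  \Gamma\left(\frac k{|d|}\right)^{\chi_d(k)\mu_d/4h_d}.
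$$
Here $d<0$ is a fundamental discriminant, and $\chi_d$, $\mu_d$,
$h_d$ are the character, the number of roots of unity, and the class
number of $\Q(\sqrt d)$. His proof constructs two Borcherds forms,
determines their characters, corrects the constant term in Schofer's
formula by an analysis of local lattices, and then computes local
Whittaker functions by machine, one discriminant at a time.

In this paper we show that these steps can be omitted. Once a
singular modulus is known, the special values can be read off from
its numerator and denominator. We use the coordinate $\tau$ on the
upper half-plane $\HH$ fixed in Section~\ref{section: Schwarz}.

\begin{Theorem}\label{theorem: closed}
Let $d<0$ be a fundamental discriminant, and let $a,b,c$ be integers
with
\begin{equation}\label{equation: triple}
  a^2-3b^2-3c^2=|d|,\qquad a\equiv b\equiv c\equiv d\pmod 2,\qquad
  0\le b\le c\le a/3.
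\end{equation}
Assume that the value $s_d$ of $s$ at the CM-point
$\tau=(-b\sqrt3+\sqrt d)/(a+c\sqrt3)$ is a nonzero rational number,
and write $16|s_d|/27=m/n$ in lowest terms. If $|s_d|<1$, then
$$
  F_4(s_d)=\frac{n^{1/24}}2\sqrt{a+\sqrt{|d|}}\;
  \frac{\omega_d}{\omega_{-4}},\qquad
  G_4(s_d)=\frac{n^{1/3}}{m^{1/4}}\sqrt{\frac{a^2-|d|}6}\;\omega_d^2.
$$
If $|s_d|>1$, then, with $a'=a-b-c$,
$$
  F_6(1/s_d)=m^{1/24}\sqrt{\frac{a'+\sqrt{|d|/3}}2}\;
  \frac{\omega_d}{\omega_{-3}},\qquad
  G_6(1/s_d)=\frac{m^{1/4}}{n^{1/6}}\sqrt{\frac{3a'^2-|d|}8}\;
  \omega_d^2.
$$
\end{Theorem}

Substituting the known singular moduli gives the main theorem of
\cite{Yang}.

\begin{Theorem}[{\cite[Theorem 2]{Yang}}]\label{theorem: main}
For each row of the following table,
$F_4(M/N)=A_1\omega_d/\omega_{-4}$ and $G_4(M/N)=A_2\omega_d^2$.
{\small
$$ \extrarowheight5pt
\begin{array}{r|rrcc} \hline\hline
 d & M & N & A_1 & A_2 \\ \hline
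-120 & -7^4 & 3^3\,5^3
 & \frac12\sqrt[8]{45}\sqrt{12+2\sqrt{30}} & \frac{45}7 \\
-52 & 2^2\,3^7 & 5^6
 & \frac12\sqrt[4]5\sqrt{8+2\sqrt{13}} & \frac{25}6 \\
-132 & 2^4\,11^2 & 5^6
 & \frac12\sqrt[8]{75}\sqrt{12+2\sqrt{33}} & \frac{75}{2\sqrt{22}} \\
-43 & -3^7\,7^4 & 2^{10}\,5^6
 & \frac12\sqrt[4]{10}\sqrt{7+\sqrt{43}} & \frac{100}{21} \\
-88 & 3^7\,7^4 & 5^6\,11^3
 & \frac12\sqrt[8]{275}\sqrt{10+2\sqrt{22}} & \frac{275}{21\sqrt2} \\
-312 & 7^4\,23^4 & 5^6\,11^6
 & \frac12\sqrt[8]3\sqrt[4]{55}\sqrt{18+2\sqrt{78}}
 & \frac{9075}{161\sqrt2} \\
-148 & 2^2\,3^7\,7^4\,11^4 & 5^6\,17^6
 & \frac12\sqrt[4]{85}\sqrt{14+2\sqrt{37}} & \frac{7225}{231} \\
-232 & -3^7\,7^4\,11^4\,19^4 & 5^6\,23^6\,29^3
 & \frac12\sqrt[8]{29}\sqrt[4]{115}\sqrt{16+2\sqrt{58}}
 & \frac{383525}{4389} \\
-708 & 2^8\,7^4\,11^4\,47^4\,59^2 & 5^6\,17^6\,29^6
 & \frac12\sqrt[8]3\sqrt[4]{2465}\sqrt{30+2\sqrt{177}}
 & \frac{18228675}{3619\sqrt{118}} \\
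-163 & -3^{11}\,7^4\,19^4\,23^4 & 2^{10}\,5^6\,11^6\,17^6
 & \frac12\sqrt[4]{1870}\sqrt{13+\sqrt{163}}
 & \frac{3496900}{27531} \\[3pt] \hline\hline
\end{array}
$$}
For each row of the next table,
$F_6(M/N)=B_1\omega_d/\omega_{-3}$ and $G_6(M/N)=B_2\omega_d^2$.
{\small
$$ \extrarowheight5pt
\begin{array}{r|rrcc} \hline\hline
 d & M & N & B_1 & B_2 \\ \hline
-84 & 3^3 & 2^2\,7^2 & \sqrt[12]{56}\sqrt{3+\sqrt7} & 2\sqrt{14/3} \\
-40 & -5^3 & 3^7 & \sqrt[12]{4/3}\sqrt{2\sqrt3+\sqrt{10}}
 & \frac6{\sqrt5} \\
-51 & 2^{10} & 7^4 & \frac12\sqrt[6]7\sqrt{10+2\sqrt{17}} & \frac72 \\
-19 & -2^{10} & 3^7 & \frac12\sqrt[12]{1/3}\sqrt{6\sqrt3+2\sqrt{19}}
 & \frac32 \\
-168 & 5^6 & 7^2\,11^4 & \sqrt[12]7\sqrt[6]{22}\sqrt{4+\sqrt{14}}
 & \frac{22}5\sqrt7 \\
-228 & -3^6\,5^6 & 2^6\,7^4\,19^2
 & \sqrt[12]{38}\sqrt[6]{28}\sqrt{5+\sqrt{19}}
 & \frac{28}{15}\sqrt{114} \\
-123 & 2^{10}\,5^6 & 7^4\,19^4
 & \frac12\sqrt[6]{133}\sqrt{14+2\sqrt{41}} & \frac{133}{10} \\
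-67 & -2^{16}\,5^6 & 3^7\,7^4\,11^4
 & \sqrt[12]{1/3}\sqrt[6]{77/8}\sqrt{5\sqrt3+\sqrt{67}}
 & \frac{231}{20} \\
-372 & 3^3\,5^6\,11^6 & 2^2\,7^4\,19^4\,31^2
 & \sqrt[12]{62}\sqrt[6]{266}\sqrt{7+\sqrt{31}}
 & \frac{266}{55}\sqrt{186} \\
-408 & 3^6\,5^6\,17^3 & 7^4\,11^4\,31^4
 & \sqrt[6]{4774}\sqrt{6+\sqrt{34}} & \frac{4774}{15\sqrt{17}} \\
-267 & 2^{16}\,5^6\,11^6 & 7^4\,31^4\,43^4
 & \frac12\sqrt[6]{9331}\sqrt{22+2\sqrt{89}}
 & \frac{9331}{110} \\[3pt] \hline\hline
\end{array}
$$}
\end{Theorem}

The idea is as follows. On the model of $X_0^6(1)$ over $\Z$ there
are primitive modular forms $f$ and $g$ of weights $4$ and $6$. They
have no common zero, because the abelian surface at such a point
would have too many automorphisms. At a CM-point of fundamental
discriminant the surface is a product $E_1\times E_2$ of elliptic
curves. Dividing $f^6$ and $g^4$ by $\Delta(E_1)\Delta(E_2)$
therefore gives two coprime algebraic integers. Up to a unit, they
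must be the denominator and the numerator of $g^4/f^6$. The values at
two elliptic points then fix all normalizing constants, so no
Whittaker function or intersection multiplicity has to be computed.

\begin{Remark}
Besides classical facts about hypergeometric functions, quaternion
orders, and abelian varieties, we quote three results: the structure
of Drinfeld's model (Theorem~\ref{theorem: model}), the
Chowla--Selberg formula (Theorem~\ref{theorem: CS}), and the list of
rational singular moduli (Theorem~\ref{theorem: moduli}). The last
two are also inputs to the proof in \cite{Yang}. We do not reprove
the list, part of which was first established by Errthum
\cite{Errthum} with Borcherds forms of weight $0$. It serves only to
identify the arguments $M/N$, and Theorem~\ref{theorem: closed} does
not depend on it.
\end{Remark}

\begin{Remark}
Yang observed that the odd primes in the first radicals of $A_1$ are
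related to those of $N$, and suggested that the moduli interpretation
might explain the integrality of these values \cite[Remark 2]{Yang}.
Our argument follows up that suggestion. Section~\ref{section:
Schwarz} is a shortened form of the analytic part of his proof, and
the triples $(a,b,c)$ in Section~\ref{section: proof} are his.

Reading the Chowla--Selberg formula as a height formula goes back to
Deligne \cite{Deligne}. Kudla, Rapoport, and T.~Yang \cite{KRY}
applied it to CM-points on Shimura curves, and Pasten \cite{Pasten}
used such heights to bound the norms of integral modular forms. Up to
scalars, $f$ and $g$ are the forms $h_4$ and $h_6$ of Baba and
Granath \cite{Baba-Granath}, who found the arithmetic coordinate
$-16s/27$ from Igusa invariants; it also occurs in \cite{Elkies-K3}.
Andreasson and Berman \cite{Andreasson-Berman} obtained information
on bad fibres from an explicit archimedean formula, which is similar
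in spirit to the way we find the factor $16/27$.
\end{Remark}

\section{Realization of modular forms in terms of the Schwarz map}
\label{section: Schwarz}

Let $B\subset M(2,\R)$ be the $\Q$-algebra generated by
$$
  I=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  J=\begin{pmatrix}\sqrt3&0\\0&-\sqrt3\end{pmatrix}.
$$
It has discriminant $6$, and $\cO=\Z+\Z I+\Z J+\Z\theta$ with
$\theta=(1+I+J+IJ)/2$ is a maximal order. Let $\cO_1$ be its group of
units of norm $1$, and let $\cN$ be the group of elements of positive
norm that normalize $\cO$. Then $X_0^6(1)=\cO_1\backslash\HH$ has
genus $0$ and elliptic points of orders $2,2,3,3$, and it covers
$X=\cN\backslash\HH$ with degree $4$ (see \cite[Section 3]{Elkies}).

For real $a,b,c$ with $a>0$ and $d=3b^2+3c^2-a^2<0$, the element
$\lambda=aI-bJ+cIJ$ fixes the point
$(-b\sqrt3+\sqrt d)/(a+c\sqrt3)$ of $\HH$. This identifies $\HH$ with
the projective model of the hyperbolic plane, in which the distance
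$r$ between two points is given by
\begin{equation}\label{equation: distance}
  \cosh r=\frac{a_1a_2-3b_1b_2-3c_1c_2}{\sqrt{d_1d_2}}.
\end{equation}
If $d$ is fundamental and the integers $a,b,c$ satisfy
\eqref{equation: triple}, then $(d+\lambda)/2\in\cO$, so the fixed
point is a CM-point of discriminant $d$.

The inequalities $0\le b\le c\le a/3$ define a triangle $T$ with
vertices
$$
  P_4=(1:0:0),\qquad P_2=(3:0:1),\qquad P_6=(3:1:1),
$$
of discriminants $-4$, $-24$, $-3$. The angle at $P_e$ is $\pi/e$.
The reflections in the sides are given by $J$, $J+IJ$, and $I+IJ$,
which normalize $\cO$ because their norms divide $6$. Since $T$ has
area $\pi/12$ and $X$ has area $\pi/6$, the union of $T$ and a mirror
image is a fundamental domain for $\cN$. Thus $s$ maps $T$
conformally onto a half-plane, and the sides $b=0$, $a=3c$, $b=c$ go
to $[0,1]$, $[1,\infty]$, $[-\infty,0]$, respectively.

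To treat $P_4$ and $P_6$ together, let $(e,e',u)$ be $(4,6,s)$ or
$(6,4,1/s)$, and put
$$
  \phi_e(\tau)=\frac{u'(\tau)^{12}}{u^{12-12/e}(1-u)^6},\qquad
  \Phi_e(\tau)=|\phi_e(\tau)|^{1/12}\Im\tau.
$$
Then $\phi_6=s\phi_4$. Counting orders at the vertices, we see that
$\phi_4$ and $\phi_6$ are holomorphic modular forms of weight $24$ on
$X$. The form $\phi_4$ vanishes only on the orbit of $P_6$, to order
$6$, and $\phi_6$ vanishes only on the orbit of $P_4$, to order $4$.
The functions $\Phi_e$ are $\cN$-invariant.

\begin{Proposition}\label{proposition: Schwarz}
Let $\tau\in T$ satisfy $-1<u(\tau)<1$, and let $r$ be its distance
from $P_e$. Then
\begin{equation}\label{equation: FG}
  F_e(u)^2=\frac{\Phi_e(\tau)}{\Phi_e(P_e)}\cdot\frac{1+\cosh r}2,
  \qquad
  |u|^{1/e}G_e(u)=\frac{\Phi_e(\tau)}e\sinh r,
\end{equation}
and $F_e(u)>0$. Moreover,
\begin{equation}\label{equation: vertices}
  \Phi_4(P_4)=2\cdot12^{1/4}\omega_{-4}^2,\qquad
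  \Phi_6(P_6)=3\cdot2^{1/6}\omega_{-3}^2.
\end{equation}
\end{Proposition}

\begin{proof}
Define $\alpha,\beta$ by $\alpha+\beta=1/2-1/e$ and
$\beta-\alpha=1/e'$. Then $F_e(u)={}_2F_1(\alpha,\beta;1-1/e;u)$. Its
differential equation has exponent differences $1/e$, $1/2$, $1/e'$
at $0$, $1$, $\infty$, and a second solution is $u^{1/e}F_e^*(u)$,
where
$$
  F_e^*(u)={}_2F_1(1/2-\alpha,1/2-\beta;1+1/e;u).
$$
Both $F_e$ and $F_e^*$ are positive on $(-1,1)$ by Euler's integral.
By Clausen's theorem, products of two solutions satisfy the equation
of ${}_3F_2(2\alpha,2\beta,\alpha+\beta;1-2/e,1-1/e;u)$. The
normalized solution of that equation with exponent $1/e$ at $0$ is
$u^{1/e}G_e(u)$. Hence $G_e=F_eF_e^*$.

Put $w=(\tau-P_e)/(\tau-\overline P_e)$. By Schwarz's theorem on
triangle maps, $w$ is a fractional linear function of
$u^{1/e}F_e^*/F_e$ on $T$. Both functions vanish at $u=0$ and are
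multiplied by the same primitive $e$th root of unity when $u$ goes
around $0$. So for some constant $C_e$,
\begin{equation}\label{equation: w}
  w=C_eu^{1/e}F_e^*(u)/F_e(u),
\end{equation}
where $u^{1/e}$ is taken positive on $(0,1)$. The Wronskian of the
two solutions is $\frac1eu^{1/e-1}(1-u)^{-1/2}$, and therefore
\begin{equation}\label{equation: Wronskian}
  F_e(u)^{24}w'(\tau)^{12}=(C_e/e)^{12}\phi_e(\tau).
\end{equation}
Now $|w|=\tanh(r/2)$ and
$|w'(\tau)|\Im\tau=(1-|w|^2)/2=1/(1+\cosh r)$. Thus
$$
  F_e(u)^2=\frac{|C_e|}e\Phi_e(\tau)(1+\cosh r).
$$
At $\tau=P_e$ this says that $\Phi_e(P_e)=e/(2|C_e|)$, which gives
the first formula in \eqref{equation: FG}. The second follows because
$|u|^{1/e}G_e=|w|F_e^2/|C_e|$.

To find $|C_e|$, let $\tau$ tend to $P_2$ in \eqref{equation: w}. In
the right triangle $T$, the side $P_eP_2$ has length $r$ with
$$
  \cosh r=\frac{\cos(\pi/e')}{\sin(\pi/e)}
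  =\frac{\cos\pi(\beta-\alpha)}{\cos\pi(\beta+\alpha)},
$$
so $|w(P_2)|^2=\tan\pi\alpha\tan\pi\beta$. Write
$\gamma(x)=\Gamma(x)/\Gamma(1-x)$. Gauss's evaluation of $F_e(1)$ and
$F_e^*(1)$ and the reflection formula give
$$
  \Phi_e(P_e)^2=\frac{\gamma(1/e)^2}4\prod_{x=\alpha,\beta}
  \frac{\Gamma(x+\frac12)^2}{\Gamma(1-x)^2}\cot\pi x
  =\frac{\gamma(1/e)^2}4\prod_{x=\alpha,\beta}
  \gamma(x)\gamma(x+\tfrac12).
$$
The multiplication formula reads
$\prod_{l=0}^{k-1}\gamma(x+l/k)=k^{1-2kx}\gamma(kx)$. It turns the
last expression into
$2^{4/e-2}\gamma(1/e)^2\gamma(2\alpha)\gamma(2\beta)$, and it also
gives
$$
  \gamma(\tfrac1{12})\gamma(\tfrac5{12})=\sqrt3\,\gamma(\tfrac14)^2,
  \quad
  \gamma(\tfrac1{12})\gamma(\tfrac7{12})=2^{2/3}\gamma(\tfrac16),
  \quad
  \gamma(\tfrac16)=2^{1/3}\gamma(\tfrac13)^2.
$$
Hence $\Phi_4(P_4)^2=\frac{\sqrt3}2\gamma(\frac14)^4$ and
$\Phi_6(P_6)^2=2^{1/3}\gamma(\frac13)^6$. Since
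$\gamma(\frac14)=2\omega_{-4}$ and
$\gamma(\frac13)^3=3\omega_{-3}^2$, this is
\eqref{equation: vertices}.
\end{proof}

\section{Realization of modular forms on the integral model}
\label{section: model}

Let $\cM$ be the moduli stack over $\Z$ of abelian surfaces $A$ with
an action of $\cO$ such that the characteristic polynomial of each
element of $\cO$ on $\Lie A$ is its reduced characteristic
polynomial. Let $\cL=\bigwedge^2(\Lie A)^\vee$ be the Hodge bundle.
On any complex abelian variety, we measure a holomorphic form $\xi$
of top degree by $\|\xi\|^2=|\int\xi\wedge\overline\xi|$.

\begin{theorem}\label{theorem: model}
\begin{enumerate}
\item $\cM$ is a Deligne--Mumford stack, proper and flat of relative
dimension $1$ over $\Z$. It is smooth over $\Z[1/6]$ and has
semistable reduction at $2$ and $3$.
\item $\cM(\C)=[\cO_1\backslash\HH]$, where $\tau$ corresponds to
$A_\tau=\C^2/\Lambda_\tau$ with $\Lambda_\tau=\cO\binom\tau1$. The
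sections of $\cL^k$ over $\C$ are the
$\phi(\tau)(dz_1\wedge dz_2)^k$ with $\phi$ a modular form of weight
$2k$ for $\cO_1$, and $\|dz_1\wedge dz_2\|$ is a constant multiple of
$\Im\tau$.
\item For $p=2,3$, the irreducible components of
$\cM_{\overline\F_p}$ are indexed by two copies of the set of left
ideal classes of a maximal order in the definite quaternion algebra
of discriminant $6/p$. Frobenius exchanges the two copies.
\end{enumerate}
\end{theorem}

For the first two parts see \cite[Sections 1--3]{KRY}. The third is
the usual description of the bad fibres given by the
\v Cerednik--Drinfeld uniformization
\cite{Boutot-Carayol,Jordan-Livne,Kurihara}; it is summarized in
\cite[Section 2.3]{Padurariu-Saia}.

It follows that \emph{every fibre $\cM_{\F_p}$ is reduced and
irreducible}. Indeed, for $p\ge5$ the fibre is smooth, and it is
connected by Zariski's connectedness theorem. For $p=2,3$ it is
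reduced by part (1). The definite algebras of discriminants $3$ and
$2$ have class number $1$, so by part (3) the fibre has two geometric
components, and they are conjugate over $\F_p$.

We write $R_d\subset\C$ for the ring of integers of $\Q(\sqrt d)$.
The next lemma is well known; compare \cite{Shioda-Mitani}.

\begin{Lemma}\label{lemma: product}
Let $\tau$ be a CM-point of fundamental discriminant $d$. Then $R_d$
acts on $A_\tau$, commuting with $\cO$, and $A_\tau\simeq E_1\times
E_2$ for elliptic curves $E_1,E_2$ with endomorphism ring $R_d$.
\end{Lemma}

\begin{proof}
For each $x\in R_d$ there is a $y\in\cO$ with
$y\binom\tau1=x\binom\tau1$. So $\Lambda_\tau$ is stable under scalar
multiplication by $R_d$. As $R_d$ is a Dedekind domain,
$\Lambda_\tau=\mathfrak a_1v_1\oplus\mathfrak a_2v_2$ for fractional
ideals $\mathfrak a_1,\mathfrak a_2$. The vectors $v_1,v_2$ span
$\C^2$, so we may take $E_i=\C/\mathfrak a_i$.
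\end{proof}

\begin{Lemma}\label{lemma: automorphisms}
Let $A\in\cM(\overline\F_p)$, and let $R$ be the ring of
endomorphisms of $A$ that commute with $\cO$. Then the polynomials
$x^2+1$ and $x^2+x+1$ do not both have a root in $R$.
\end{Lemma}

\begin{proof}
For $q=2$ and $q=3$ we construct a ring homomorphism $\rho_q$ from
$R$ to a field of characteristic $q$. If $q\ne p$, the rational
$q$-adic Tate module of $A$ has dimension $1$ over the division
algebra $B\otimes\Q_q$. So $R$ embeds in the opposite algebra $D_q$.
Its elements are integral over $\Z$ and hence lie in the valuation
ring of $D_q$. We let $\rho_q$ be reduction to the residue field
$\F_{q^2}$. If $q=p$, we note that the characteristic polynomial
$x^2-x-1$ of $\theta$ has distinct roots modulo $p$. So $R$ preserves
each of the two eigenlines of $\theta$ in $\Lie A$, and we let
$\rho_q$ be the action on one of them.

At least one of the two primes $q$ differs from $p$, so $R$ has no
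zero divisors. If $y\in R^\times$ has prime order $\ell$, then
$1+y+\dots+y^{\ell-1}=0$, and so $\rho_q(y)=1$ forces $\ell=q$. Thus
the kernel of $(\rho_2,\rho_3)$ on $R^\times$ has no element of prime
order. The group $R^\times$ is finite, being the automorphism group
of a point of a proper Deligne--Mumford stack. Hence the kernel is
trivial and $R^\times$ is abelian.

Roots of the two polynomials are units, so they would commute. For
$q\in\{2,3\}$ different from $p$, they would generate a subfield
$\Q_q(\sqrt{-1},\sqrt{-3})$ of $D_q$. This field has degree $4$,
because one square root generates a ramified quadratic extension and
the other the unramified one. A quaternion algebra has no such
subfield.
\end{proof}

For even $k\ge4$, the space of modular forms of weight $k$ for
$\cO_1$ has dimension $1-k+2\lfloor k/4\rfloor+2\lfloor k/3\rfloor$,
which is $1$ for $k=4$ and $k=6$. Since $\cM$ is proper and flat, we
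may therefore write
$$
  H^0(\cM,\cL^2)=\Z f,\qquad H^0(\cM,\cL^3)=\Z g.
$$

\begin{Proposition}\label{proposition: coprime}
Over $\C$, the forms $f^6$ and $g^4$ are constant multiples of
$\phi_4$ and $\phi_6$. The sections $f$ and $g$ have no common zero
on $\cM$.
\end{Proposition}

\begin{proof}
A nonzero form of weight $k$ for $\cO_1$ has $k/6$ zeros, if a zero
at an elliptic point of order $e$ is counted with weight $1/e$. A
form of weight $4$ must vanish at the two elliptic points of order
$3$, and a form of weight $6$ at the two of order $2$. So these zeros
of $f$ and $g$ are simple, and there are no others. They are
CM-points of discriminants $-3$ and $-4$, and make up the
$\cN$-orbits of $P_6$ and $P_4$, respectively. Comparing divisors
proves the first assertion.

Since $f$ is not divisible by any prime $p$, it does not vanish
identically on any fibre $\cM_{\F_p}$. The fibres are reduced and
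irreducible, so $f$ is not a zero divisor on any of them, and its
zero locus is flat over $\Z$. Every zero of $f$ in
$\cM(\overline\F_p)$ is thus the reduction of a zero in
characteristic $0$. By Lemma~\ref{lemma: product} and specialization
of endomorphisms, it carries an action of $R_{-3}$ commuting with
$\cO$. In the same way, every zero of $g$ carries an action of
$R_{-4}$. By Lemma~\ref{lemma: automorphisms}, no point of
$\cM(\overline\F_p)$ does both.
\end{proof}

\section{Values of modular forms at CM-points}
\label{section: CM}

Let $\eta$ be the Dedekind eta function.

\begin{theorem}[{Chowla--Selberg \cite[p.~110]{Chowla-Selberg}}]
\label{theorem: CS}
Let $d<0$ be a fundamental discriminant. As $\Z+\Z z$, $z\in\HH$,
runs through representatives of the ideal classes of $R_d$, the
geometric mean of $|\eta(z)|^4\Im z$ is
$\sqrt{|d|}\,\omega_d^2/(4\pi)$.
\end{theorem}

Recall that the discriminant $\Delta(\cE)$ of an elliptic curve $\cE$
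over any base is a nowhere vanishing section of
$((\Lie\cE)^\vee)^{\otimes12}$. For $E=\C/(\Z+\Z z)$ it is
$(2\pi)^{12}\eta(z)^{24}$ times the twelfth power of the standard
differential, so
\begin{equation}\label{equation: Delta}
  \|\Delta(E)\|=\left(8\pi^2|\eta(z)|^4\Im z\right)^6.
\end{equation}

\begin{Proposition}\label{proposition: CM}
Let $\tau$ be a CM-point of fundamental discriminant $d$ with
$s(\tau)\in\Q\cup\{\infty\}$. Write $16|s(\tau)|/27=m/n$ with coprime
integers $m,n\ge0$. Then
$$
  \Phi_4(\tau)=12^{1/4}n^{1/12}\sqrt{|d|}\,\omega_d^2,\qquad
  \Phi_6(\tau)=54^{1/6}m^{1/12}\sqrt{|d|}\,\omega_d^2.
$$
\end{Proposition}

\begin{proof}
By Proposition~\ref{proposition: coprime} and
Theorem~\ref{theorem: model}(2), there are constants $k_4,k_6>0$ and
$\kappa\ne0$ such that, on all of $\HH$,
\begin{equation}\label{equation: constants}
  \|f^6\|=(2\pi\Phi_4/k_4)^{12},\qquad
  \|g^4\|=(2\pi\Phi_6/k_6)^{12},\qquad g^4/f^6=\kappa s.
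\end{equation}
From $\phi_6=s\phi_4$ we get $|\kappa|=(k_4/k_6)^{12}$. The function
$g^4/f^6$ on $X_0^6(1)$ is defined over $\Q$, and $\kappa$ is its
only branch value other than $0$ and $\infty$. Hence $\kappa\in\Q$.
For now, define the coprime integers $m,n$ by
$|\kappa s(\tau)|=m/n$. We shall see at the end that
$|\kappa|=16/27$.

Write $A_\tau\simeq E_1\times E_2$ as in Lemma~\ref{lemma: product}.
Choose a number field $L\subset\C$, with ring of integers $R_L$, over
which $E_1$ and $E_2$ are defined and have good reduction everywhere,
and over which the action of $\cO$ is defined. Let $\cE_1,\cE_2$ be
their models over $R_L$. The action of $\cO$ extends to
$\cE_1\times\cE_2$, and the condition on $\Lie$ holds because it
holds on the generic fibre. We obtain a point $x\in\cM(R_L)$ for
which $x^*\cL^{12}$ is free with basis
$\delta=\Delta(\cE_1)\otimes\Delta(\cE_2)$.

By Proposition~\ref{proposition: coprime}, the elements
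$x^*f^6/\delta$ and $x^*g^4/\delta$ of $R_L$ generate the unit ideal.
So do $n$ and $m$, and the two pairs are proportional up to sign.
Therefore
\begin{equation}\label{equation: unit}
  x^*f^6=\varepsilon n\delta,\qquad x^*g^4=\pm\varepsilon m\delta
  \qquad\text{for some }\varepsilon\in R_L^\times.
\end{equation}

Take norms in \eqref{equation: unit} at each embedding
$\sigma:L\to\C$, and form the geometric mean over all $\sigma$. The
function $g^4/f^6=\kappa s$ has the same value $\pm m/n$ at every
conjugate $x^\sigma$. So all the $x^\sigma$ lie over the same point
of $X$ as $\tau$, and the norms of the left-hand sides do not depend
on $\sigma$. On the right, $\prod_\sigma|\varepsilon^\sigma|=1$. The
$j$-invariants of the curves with endomorphism ring $R_d$ form one
Galois orbit over $\Q$, so for each $i$ the curves $E_i^\sigma$ run
equally often through all $h_d$ isomorphism classes. By
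\eqref{equation: Delta} and Theorem~\ref{theorem: CS}, the geometric
mean of
$\|\delta^\sigma\|=\|\Delta(E_1^\sigma)\|\,\|\Delta(E_2^\sigma)\|$ is
$(2\pi\sqrt{|d|}\,\omega_d^2)^{12}$. In view of
\eqref{equation: constants}, we have shown that
$$
  \Phi_4(\tau)=k_4n^{1/12}\sqrt{|d|}\,\omega_d^2,\qquad
  \Phi_6(\tau)=k_6m^{1/12}\sqrt{|d|}\,\omega_d^2.
$$

Apply this to $P_4$, where $(d,m,n)=(-4,0,1)$, and to $P_6$, where
$(d,m,n)=(-3,1,0)$. Comparison with \eqref{equation: vertices} gives
$k_4=12^{1/4}$ and $k_6=2^{1/6}\sqrt3=54^{1/6}$. Finally,
$|\kappa|=12^3/54^2=16/27$.
\end{proof}

\section{Proofs of Theorems \ref{theorem: closed} and
\ref{theorem: main}}
\label{section: proof}

\begin{proof}[Proof of Theorem \ref{theorem: closed}]
By \eqref{equation: triple}, the point $\tau$ lies in $T$ and has
discriminant $d$. By \eqref{equation: distance}, its distances
$r_4,r_6$ from $P_4,P_6$ satisfy
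$$
  \sqrt{|d|}\cosh r_4=a,\qquad \sqrt{|d|}\cosh r_6=\sqrt3\,a'.
$$
Insert these values and Proposition~\ref{proposition: CM} into
Proposition~\ref{proposition: Schwarz}. For $|s_d|<1$ we get
\begin{align*}
  F_4(s_d)^2&=\frac{n^{1/12}}4\left(a+\sqrt{|d|}\right)
   \frac{\omega_d^2}{\omega_{-4}^2},\\
  G_4(s_d)&=\frac{n^{1/12}}4\left(\frac{12}{|s_d|}\right)^{1/4}
   \sqrt{a^2-|d|}\;\omega_d^2,
\end{align*}
and for $|s_d|>1$ we get
\begin{align*}
  F_6(1/s_d)^2&=\frac{m^{1/12}}2\left(a'+\sqrt{|d|/3}\right)
   \frac{\omega_d^2}{\omega_{-3}^2},\\
  G_6(1/s_d)&=\frac{m^{1/12}}6\left(54|s_d|\right)^{1/6}
   \sqrt{3a'^2-|d|}\;\omega_d^2.
\end{align*}
Now take positive square roots in the formulas for $F_4$ and $F_6$,
and substitute $|s_d|=27m/(16n)$ in those for $G_4$ and $G_6$.
\end{proof}

The singular moduli that we need were listed by Elkies, who proved
some of them. The others were proved by Errthum.

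\begin{theorem}[\cite{Elkies,Errthum}]\label{theorem: moduli}
For each $d$ in Theorem~\ref{theorem: main}, the curve $X$ has
exactly one CM-point of discriminant $d$. The value of $|s|$ there is
$|M/N|$ for the first table and $|N/M|$ for the second.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
The tables below give, for each $d$, a solution of
\eqref{equation: triple} and the integers $m,n$ obtained from
Theorem~\ref{theorem: moduli} by reducing $16|s_d|/27$.
{\small
$$ \extrarowheight3pt
\begin{array}[t]{r|ccc} \hline\hline
 d & (a,b,c) & m & n \\ \hline
-120 & (12,2,2) & 14^4 & 45^3 \\
-52  & (8,0,2)  & 2^6\,3^4 & 5^6 \\
-132 & (12,0,2) & 2^8\,11^2 & 75^3 \\
-43  & (7,1,1)  & 21^4 & 10^6 \\
-88  & (10,0,2) & 42^4 & 275^3 \\
-312 & (18,0,2) & 322^4 & 3^3\,55^6 \\
-148 & (14,0,4) & 2^6\,231^4 & 85^6 \\
-232 & (16,2,2) & 8778^4 & 29^3\,115^6 \\
-708 & (30,0,8) & 2^{12}\,59^2\,3619^4 & 3^3\,2465^6 \\
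-163 & (13,1,1) & 27531^4 & 1870^6 \\ \hline\hline
\end{array}
$$
$$ \extrarowheight3pt
\begin{array}[t]{r|cccc} \hline\hline
 d & (a,b,c) & a' & m & n \\ \hline
-84  & (12,2,4)  & 6  & 56^2 & 3^6 \\
-40  & (8,2,2)   & 4  & 6^4 & 5^3 \\
-51  & (9,1,3)   & 5  & 7^4 & 12^3 \\
-19  & (5,1,1)   & 3  & 3^4 & 2^6 \\
-168 & (18,4,6)  & 8  & 7^2\,22^4 & 3^3\,5^6 \\
-228 & (18,4,4)  & 10 & 38^2\,28^4 & 3^3\,15^6 \\
-123 & (15,3,5)  & 7  & 133^4 & 3^3\,10^6 \\
-67  & (11,3,3)  & 5  & 231^4 & 20^6 \\
-372 & (24,2,8)  & 14 & 62^2\,266^4 & 165^6 \\
-408 & (30,8,10) & 12 & 4774^4 & 51^3\,15^6 \\
-267 & (21,3,7)  & 11 & 9331^4 & 3^3\,220^6 \\ \hline\hline
\end{array}
$$}
Every triple lies on a side of $T$. So $s_d$ is real, and it is
negative exactly when $b=c$, which is exactly when $M<0$. Thus
$s_d=M/N$ in the first table and $1/s_d=M/N$ in the second.
Substituting each row into Theorem~\ref{theorem: closed} gives the
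stated constants. For example, $d=-163$ gives
$$
  A_1=\tfrac12\sqrt[4]{1870}\sqrt{13+\sqrt{163}},\qquad
  A_2=\frac{1870^2}{27531}\sqrt{\frac{169-163}6}
     =\frac{3496900}{27531},
$$
and $d=-267$ gives
\[
  B_1=\sqrt[6]{9331}\sqrt{\frac{11+\sqrt{89}}2},\qquad
  B_2=\frac{9331}{220\sqrt3}\sqrt{\frac{363-267}8}=\frac{9331}{110}.
  \qedhere
\]
\end{proof}

\section{Further CM-points}

The same setting also gives Yang's algebraicity theorem
\cite[Theorem 1]{Yang}, in which neither the order nor the singular
modulus is restricted. Put $d_4=-4$ and $d_6=-3$, and let $u$ be as
in Section~\ref{section: Schwarz}.

\begin{Proposition}
Let $\tau$ be a CM-point with $0<|u(\tau)|<1$, and let $d$ be the
discriminant of its imaginary quadratic field. Then
$F_e(u(\tau))\in(\omega_d/\omega_{d_e})\overline\Q$ and
$G_e(u(\tau))\in\omega_d^2\,\overline\Q$.
\end{Proposition}

\begin{proof}
We may assume that $\tau$ lies in $T$ or in its reflection in the
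side $P_eP_2$, where \eqref{equation: w} and
\eqref{equation: Wronskian} still hold. By the Chowla--Selberg period
relation \cite{Chowla-Selberg}, the differential
$\sqrt\pi\,\omega_d\,dz$ on $E=\C/R_d$ is defined over $\overline\Q$.
The lattice $\Lambda_\tau$ lies in $\overline\Q^2$ and spans a plane
over $\Q(\sqrt d)$, so there is an isogeny $A_\tau\to E^2$ given by a
matrix with algebraic entries. Hence $A_\tau$, with its action of
$\cO$ and the form $\pi\omega_d^2\,dz_1\wedge dz_2$, is defined over
$\overline\Q$. The values at $\tau$ of the modular forms $f^6$ and
$g^4$ therefore lie in $(\pi\omega_d^2)^{12}\,\overline\Q$. The same
reasoning applies at $P_e$. It follows that $u(\tau)$ is algebraic
and that
$$
  \phi_e(\tau)/\phi_e(P_e)\in(\omega_d/\omega_{d_e})^{24}\,
  \overline\Q.
$$
As $w$ and $w'$ take algebraic values at CM-points, dividing
\eqref{equation: Wronskian} by its value at $P_e$ proves the first
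assertion. The second follows from $G_e=wF_e^2/(C_eu^{1/e})$, because
$C_e=|C_e|\,w(P_2)/|w(P_2)|$ lies in
$\omega_{d_e}^{-2}\,\overline\Q$ by \eqref{equation: vertices}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andreasson-Berman}
R.~Andreasson and R.~J. Berman, \emph{Canonical heights, periods and
the Hurwitz zeta function}, arXiv:2406.19785.

\bibitem{Baba-Granath}
S.~Baba and H.~Granath, \emph{Genus 2 curves with quaternionic
multiplication}, Canad. J. Math. \textbf{60} (2008), 734--757.

\bibitem{Boutot-Carayol}
J.-F. Boutot and H.~Carayol, \emph{Uniformisation $p$-adique des
courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld},
Ast\'erisque \textbf{196--197} (1991), 45--158.

\bibitem{Deligne}
P.~Deligne, \emph{Preuve des conjectures de Tate et de Shafarevitch
(d'apr\`es G.~Faltings)}, Ast\'erisque \textbf{121--122} (1985),
25--41.

\bibitem{Elkies}
N.~D. Elkies, \emph{Shimura curve computations}, Algorithmic number
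theory (ANTS-III), Lecture Notes in Comput. Sci. 1423, Springer,
1998, 1--47.

\bibitem{Elkies-K3}
N.~D. Elkies, \emph{Shimura curve computations via K3 surfaces of
N\'eron--Severi rank at least 19}, Algorithmic number theory
(ANTS-VIII), Lecture Notes in Comput. Sci. 5011, Springer, 2008,
196--211.

\bibitem{Errthum}
E.~Errthum, \emph{Singular moduli of Shimura curves}, Canad. J. Math.
\textbf{63} (2011), 826--861.

\bibitem{Jordan-Livne}
B.~W. Jordan and R.~A. Livn\'e, \emph{Local Diophantine properties of
Shimura curves}, Math. Ann. \textbf{270} (1985), 235--248.

\bibitem{KRY}
S.~S. Kudla, M.~Rapoport, and T.~Yang, \emph{Derivatives of
Eisenstein series and Faltings heights}, Compos. Math. \textbf{140}
(2004), 887--951.

\bibitem{Kurihara}
A.~Kurihara, \emph{On some examples of equations defining Shimura
curves and the Mumford uniformization}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. \textbf{25} (1979), 277--300.

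\bibitem{Padurariu-Saia}
O.~Padurariu and F.~Saia, \emph{Shimura curve Atkin--Lehner quotients
of genus at most two}, arXiv:2509.25368.

\bibitem{Pasten}
H.~Pasten, \emph{Shimura curves and the abc conjecture}, J. Number
Theory \textbf{254} (2024), 214--335.

\bibitem{Chowla-Selberg}
A.~Selberg and S.~Chowla, \emph{On Epstein's zeta-function}, J. Reine
Angew. Math. \textbf{227} (1967), 86--110.

\bibitem{Shioda-Mitani}
T.~Shioda and N.~Mitani, \emph{Singular abelian surfaces and binary
quadratic forms}, Lecture Notes in Math. 412, Springer, 1974,
259--287.

\bibitem{Yang-Schwarzian}
Y.~Yang, \emph{Schwarzian differential equations and Hecke eigenforms
on Shimura curves}, Compos. Math. \textbf{149} (2013), 1--31.

\bibitem{Yang}
Y.~Yang, \emph{Special values of hypergeometric functions and periods
of CM elliptic curves}, Trans. Amer. Math. Soc. \textbf{370} (2018),
6433--6467. Statements are numbered as in arXiv:1503.07971.

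\end{thebibliography}

\end{document}
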